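# Complete polynomials over semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hamiltonian cycle polynomial and the three-dimensional permanent are VNP-complete under projections over every commutative semiring. For the min-plus semirings this answers a question of Komarath, Mittal, and Sarma. We then determine the exact scope of Valiant's completeness theorem: the permanent is VNP-complete over a commutative semiring $R$ if and only if $R$ is a ring in which $2$ is invertible. The same holds for the hafnian. We also answer Grochow's question whether every nonnegative family in VNP is a monotone projection of the Hamiltonian cycle polynomials. Unless the polynomial hierarchy collapses, the answer is no, even for families with small constant-depth formulas.

**Keywords:** Valiant's classes, semirings, permanent, Hamiltonian cycles, monotone projections, extension complexity

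## 1 Introduction

Valiant's proof that the permanent is VNP-complete [Val79] uses the constants $-1$ and $1/2$, which a semiring need not contain. Komarath, Mittal, and Sarma [KMS26] define VNP over the min-plus semirings, where circuits model pure dynamic programs. They note that, by a result of Grochow [Gro17], the permanent is not complete over the nonnegative min-plus semiring. They ask whether their class has any complete family under p-projections, and they name the Hamiltonian cycle polynomials as a candidate.

We answer this question for all commutative semirings at once. In §3 we show that every family in VNP is a weighted sum over exact covers. In §4 we deduce that the Hamiltonian cycle polynomials and the three-dimensional permanents are always complete (Theorem 4.1).

In §5 we prove that the permanent and the hafnian are complete exactly over the rings that contain $1/2$ (Theorem 5.1). Grochow's argument uses the small extension complexity of the Birkhoff polytope. This is unavailable for the hafnian [Rot17], so we use tangent cones instead. The case of rings in which $2$ is not invertible relies on the recent separation of VP from VNP. No other result in this paper uses that separation.

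In §6 we transfer these results to the convention of [KMS26], where polynomials are identified with functions. There we also settle a second question from that paper, on branching programs of width one. In §7 we give a negative answer to [Gro17, Open Question 5.5]. This answer is conditional: it assumes $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$.

The closest earlier work on the positive side is the following. Valiant's completeness proof for Hamiltonian cycles is monotone except for its use of formulas for the coefficients, as pointed out in [Gro17, §5]. Ikenmeyer [Ike26, §6] shows over every commutative semiring that the generating polynomial of a Boolean circuit, padded with dummy variables, is a restriction of the hypercomputant. The gadgets in §3, §4, and §5.1 are adaptations of classical ones. We give them in full because every multiplicity has to be exactly one.

## 2 Preliminaries

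### 2.1 Semirings

Throughout, $R$ is a commutative semiring with $0\ne1$. We write $\mathbb B=\{0,1\}$ for the Boolean semiring, in which $1+1=1$. The next fact is known, see for example [BG16].

**2.1 Lemma.** *If $R$ is not a ring, then there is a homomorphism $\chi:R\to\mathbb B$.*

*Proof.* Call an ideal $P$ *hereditary* if $a+b\in P$ implies $a\in P$. The elements that have an additive inverse form a hereditary ideal that does not contain $1$. By Zorn's lemma there is a maximal hereditary ideal $P$ with $1\notin P$.

For $a\notin P$, the set
$$\{x\in R\mid x+y=p+ra\text{ for some }y,r\in R,\ p\in P\}$$
is a hereditary ideal that contains $P$ and $a$. Hence it contains $1$. For $a,b\notin P$ we therefore have equations $1+y=p+ra$ and $1+y'=p'+r'b$. Their product has the form $1+y''=p''+rr'ab$ with $p''\in P$. If $ab\in P$, this gives $1\in P$, so $ab\notin P$.

Thus we obtain a homomorphism by setting $\chi(a)=0$ exactly for $a\in P$. ∎

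### 2.2 Circuits and projections

A *circuit* over $R$ has inputs labeled by variables or elements of $R$, and addition and multiplication gates with two incoming wires each. A family $(g_n)$ lies in $\mathrm{VP}_R$ if its number of variables, its degree, and its circuit size are polynomially bounded. For $b\in\{0,1\}^m$ let $\bar b$ be the bitwise complement.

**2.2 Definition** (following [KMS26])**.** A family $(f_n)$ lies in $\mathrm{VNP}_R$ if there is a family $g_n(x,y,\bar y)$ in $\mathrm{VP}_R$ with
$$f_n(x)=\sum_{b\in\{0,1\}^{m(n)}}g_n(x,b,\bar b).$$

Here $\bar y$ is a separate list of variables. Over a ring we can substitute $\bar y_i=1-y_i$, so we recover Valiant's class.

A *weight* is a variable or an element of $R$. A *projection* of $g$ is obtained by substituting weights for its variables. The family $(f_n)$ is a *p-projection* of $(g_n)$ if $f_n$ is a projection of $g_{t(n)}$ for a polynomially bounded $t$. A family in $\mathrm{VNP}_R$ is *complete* if every family in $\mathrm{VNP}_R$ is a p-projection of it. Applying a homomorphism of semirings to the coefficients preserves projections.

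### 2.3 The polynomials

We consider
$$\mathrm{per}_n=\sum_{\sigma\in\mathfrak S_n}\prod_i x_{i,\sigma(i)},\qquad
\mathrm{per}^{(3)}_n=\sum_{\sigma,\tau\in\mathfrak S_n}\prod_i x_{i,\sigma(i),\tau(i)},\qquad
\mathrm{HC}_n=\sum_{\sigma\text{ an }n\text{-cycle}}\prod_i x_{i,\sigma(i)}.$$
The hafnian is $\mathrm{haf}_n=\sum_M\prod_{e\in M}x_e$, where $M$ runs over the perfect matchings of $K_{2n}$. The permanent $\mathrm{per}_n$ is a projection of $\mathrm{haf}_n$. In terms of the Kronecker product of polynomials from [Ike26, §4.2], $\mathrm{per}_n$ and $\mathrm{per}^{(3)}_n$ are the second and third Kronecker powers of $x_1\cdots x_n$.

## 3 Exact covers

In this section we give two normal forms for $\mathrm{VNP}_R$.

For a Boolean circuit $B$ with $N$ inputs and weights $a_1,\dots,a_N$, put
$$\mathrm{Gen}(B,a)=\sum_{B(z)=1}\ \prod_{i:\,z_i=1}a_i.$$

A *cover system* $\mathcal S$ consists of a finite set $U$ and nonempty subsets $S_1,\dots,S_m$ with weights $a_1,\dots,a_m$, where $m\ge1$. Its size is $|U|+\sum_j|S_j|$. A set $J\subseteq[m]$ is an *exact cover* if every $u\in U$ lies in $S_j$ for exactly one $j\in J$. Put
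$$\mathrm{Cov}(\mathcal S)=\sum_{J\text{ exact cover}}\ \prod_{j\in J}a_j.$$

**3.1 Proposition.** *For a family $(f_n)$ over $R$ the following are equivalent.*

1. *$(f_n)\in\mathrm{VNP}_R$.*
2. *$f_n=\mathrm{Gen}(B_n,a_n)$ for Boolean circuits $B_n$ of polynomial size.*
3. *$f_n=\mathrm{Cov}(\mathcal S_n)$ for cover systems $\mathcal S_n$ of polynomial size.*

*In the implication from 2 to 3, no weights other than those in $a_n$ and $1$ are used.*

*Proof.* We omit the index $n$.

**1 implies 2.** We use parse trees, as in [MP08]. Let $f=\sum_b g(x,b,\bar b)$, where $g$ has degree at most $D\ge1$ and a circuit of size $s$.

Replace each node by $D+1$ nodes that compute its homogeneous components of degrees $0,\dots,D$ in the variables $x,y,\bar y$. This needs only additions and multiplications, and it gives each node a nominal degree. Replace the nodes of nominal degree $0$ by inputs labeled with their values. Finally, add up the components of the output with $D$ addition gates. The new circuit computes $g$ and has size $s'=O(sD^2)$.

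A *parse tree* is obtained by unfolding this circuit from the output, following one incoming wire at each addition gate and both at each multiplication gate. By distributivity, $g$ is the sum over all parse trees of the product of their leaf labels.

A parse tree has at most $D$ leaves of positive nominal degree. Apart from the final $D$ additions, every inner node has positive nominal degree, and so lies on a path from the root to one of these leaves. Hence a parse tree has at most $L=2(D+1)s'$ edges.

Encode a parse tree by bits $z_{p,w}$, where $p\in[L]$ and $w$ is a wire. Set $z_{p,w}=1$ exactly when the $p$-th edge in depth-first order is a copy of $w$. Let $B$ accept $(z,b)$ if and only if

- $z$ encodes a parse tree, and
- $b_i=1$ for each of its leaves labeled $y_i$, and $b_i=0$ for each of its leaves labeled $\bar y_i$.

This can be checked by a Boolean circuit of polynomial size. If $w$ starts at an input labeled by a constant or an $x$-variable, give $z_{p,w}$ that label as its weight. Give all other bits weight $1$. Each parse tree has exactly one encoding, so $\mathrm{Gen}(B,a)=f$.

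**2 implies 3.** We may assume that all gates of $B$ are NAND gates and that the output is a gate. The set $U$ has one element $e_v$ for each node $v$ and two elements $w^0,w^1$ for each wire $w$. Write
$$O(v,\beta)=\{e_v\}\cup\{w^\beta\mid w\text{ leaves }v\}.$$

For the $i$-th input $v$ we take the set $O(v,0)$ with weight $1$ and the set $O(v,1)$ with weight $a_i$. For a gate $v$ with incoming wires $w_1,w_2$ and for $\beta_1,\beta_2\in\{0,1\}$ we take
$$O\big(v,\mathrm{NAND}(\beta_1,\beta_2)\big)\cup\{w_1^{1-\beta_1},w_2^{1-\beta_2}\}$$
with weight $1$. At the output gate we keep only the sets with $\mathrm{NAND}(\beta_1,\beta_2)=1$.

An exact cover chooses one set for each node. The two elements of a wire are each covered once if and only if the value sent into the wire equals the value read from it. Thus exact covers correspond bijectively to satisfying assignments, with the same weights.

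**3 implies 1.** Take
$$g=\prod_{j=1}^m(a_jy_j+\bar y_j)\cdot\prod_{u\in U}\ \sum_{j:\,u\in S_j}y_j\prod_{j'\ne j:\,u\in S_{j'}}\bar y_{j'}.$$
At $(y,\bar y)=(b,\bar b)$ the second factor is $1$ if $b$ indicates an exact cover, and $0$ otherwise. ∎

The four families of §2.3 are multilinear with coefficients $0$ and $1$, and their monomials can be recognized in polynomial time. Hence they satisfy condition 2 and lie in $\mathrm{VNP}_R$ for every $R$.

## 4 Complete families

**4.1 Theorem.** *Over every commutative semiring $R$, the families $(\mathrm{HC}_n)$ and $(\mathrm{per}^{(3)}_n)$ are $\mathrm{VNP}_R$-complete.*

By Proposition 3.1, this follows from the next two propositions. In both constructions, a weight that is not specified is $1$.

### 4.1 Hamiltonian cycles

The construction is a weighted variant of the classical reductions to directed Hamiltonian cycles, see [Kar72].

**4.2 Proposition.** *If $\mathcal S$ has size $s$, then $\mathrm{Cov}(\mathcal S)$ is a projection of $\mathrm{HC}_N$ for some $N=O(s)$.*

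*Proof.* We build a weighted digraph. It has a vertex for each $u\in U$, and vertices $h_1,\dots,h_m$ with $h_{m+1}=h_1$. For each set $S_j=\{u_1,\dots,u_\ell\}$ it has a *row* of new vertices $l_i,c_i,r_i$, $0\le i\le\ell$, with the following arcs:

- both arcs between $l_i$ and $c_i$, and both arcs between $c_i$ and $r_i$, for $0\le i\le\ell$;
- the arcs $r_{i-1}\to u_i$, $u_i\to l_i$, and $l_i\to r_{i-1}$, for $1\le i\le\ell$;
- the arc $h_j\to l_0$ with weight $a_j$, and the arcs $h_j\to r_\ell$, $l_0\to h_{j+1}$, and $r_\ell\to h_{j+1}$.

Consider a Hamiltonian cycle. The only neighbors of $c_i$ are $l_i$ and $r_i$. So the $i$-th triple is traversed either *forward*, as $l_ic_ir_i$, or *backward*, as $r_ic_il_i$.

Let $1\le i\le\ell$. If triple $i-1$ is backward, then $r_{i-1}$ must be entered from $l_i$, so triple $i$ is backward. If triple $i$ is backward, then $l_i$ must be left towards $r_{i-1}$, so triple $i-1$ is backward. Hence all triples in a row have the same direction.

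If row $j$ is backward, the cycle runs from $h_j$ through $r_\ell,\dots,l_0$ to $h_{j+1}$, and uses no arc between this row and $U$. If row $j$ is forward, then $l_0$ must be entered from $h_j$, each $r_{i-1}$ must be left towards $u_i$, each $l_i$ with $i\ge1$ must be entered from $u_i$, and $r_\ell$ must be left towards $h_{j+1}$. So the cycle runs from $h_j$ to $h_{j+1}$ through the row and through all of $S_j$.

Every $u$ is entered exactly once, so the forward rows form an exact cover $J$. The cycle is determined by $J$ and has weight $\prod_{j\in J}a_j$. Conversely, every exact cover gives a Hamiltonian cycle in this way. Substituting the arc weights into $\mathrm{HC}_N$, and $0$ for absent arcs, gives $\mathrm{Cov}(\mathcal S)$. ∎

Replacing each vertex by a path on three vertices, as in [Kar72], gives the same result for undirected Hamiltonian cycles.

### 4.2 Three-dimensional matchings

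We use three copies with rotated colors, an idea from [DF86].

**4.3 Proposition.** *If $\mathcal S$ has size $s$, then $\mathrm{Cov}(\mathcal S)$ is a projection of $\mathrm{per}^{(3)}_N$ for some $N=O(s)$.*

*Proof.* We build a weighted hypergraph whose vertices have colors in $\mathbb Z/3$ and whose edges contain one vertex of each color. For $t\in\mathbb Z/3$ and $u\in U$ there is a vertex $u^t$ of color $t$.

For each set $S_j=\{u_1,\dots,u_\ell\}$, each $i\in\mathbb Z/\ell$, and each $t$, there are new vertices $s_i^t,p_i^t,q_i^t$ of colors $t,t+1,t+2$. The edges belonging to $S_j$ are
$$\text{on: }\{u_i^t,p_i^t,q_i^t\},\qquad\text{off: }\{s_i^t,q_i^t,p_{i+1}^t\},\qquad\text{link: }\{s_i^0,s_i^1,s_i^2\}.$$
The edge $\{u_1^0,p_1^0,q_1^0\}$ has weight $a_j$. By symmetry the three color classes have the same size $N$.

Consider a perfect matching, and fix $j$ and $t$. The on and off edges alternate around the cycle $p_1^t,q_1^t,p_2^t,q_2^t,\dots$, and no other edges meet these vertices. So the matching contains either all on edges or all off edges of this copy.

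If one copy is on, its vertices $s_i^t$ must be covered by the link edges, which forces the other two copies to be on. If all three copies are off, no link edge is used. Thus each $j$ has exactly two possible states.

The vertices $u^t$ are each covered once if and only if the sets that are on form an exact cover. This gives a weight-preserving bijection between perfect matchings and exact covers. ∎

## 5 The permanent and the hafnian

**5.1 Theorem.** *For a commutative semiring $R$ the following are equivalent.*

1. *The permanent is $\mathrm{VNP}_R$-complete.*
2. *The hafnian is $\mathrm{VNP}_R$-complete.*
3. *$R$ is a ring in which $2$ is invertible.*

### 5.1 Rings that contain 1/2

This direction is Valiant's [Val79], see also [Bür00]. It is usually stated over fields, so we include a proof.

**5.2 Proposition.** *Let $R$ be a ring in which $2$ is invertible. If $\mathcal S$ has size $s$, then $\mathrm{Cov}(\mathcal S)$ is a projection of $\mathrm{per}_N$ for some $N=O(s)$.*

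*Proof.* We start with a digraph in which parallel loops are allowed. Each $u\in U$ is a vertex, with one loop $e_{j,u}$ for each $j$ such that $u\in S_j$. For each $j$ there is a separate directed cycle whose arcs $e'_{j,u}$ are indexed by $u\in S_j$. One of these arcs has weight $a_j$, and every vertex of the cycle has an additional loop. All other weights are $1$.

A cycle cover uses exactly one loop at each $u$, and all or none of the arcs of each cycle. Hence exact covers correspond to those cycle covers that contain both or neither of $e_{j,u}$ and $e'_{j,u}$, for all pairs $(j,u)$.

To enforce this condition we use
$$K=\begin{pmatrix}-\frac12&-\frac12&\frac12\\1&1&-1\\1&1&1\end{pmatrix}.$$
For $I,J\subseteq\{1,2\}$ with $|I|=|J|$, let $K[I|J]$ be obtained by deleting the rows $I$ and the columns $J$. Direct calculation gives
$$\mathrm{per}\,K[I|J]=\begin{cases}1&\text{if }|I|\in\{0,2\},\\0&\text{if }|I|=1.\end{cases}$$

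For each pair of arcs $e_{j,u}=(s_1,t_1)$ and $e'_{j,u}=(s_2,t_2)$, delete both arcs and add vertices $v_1,v_2,v_3$ with weighted adjacency matrix $K$. For $i=1,2$, add $s_i\to v_i$ with the weight of the deleted arc, and $v_i\to t_i$ with weight $1$. The resulting digraph has no parallel arcs.

Group its cycle covers by the arcs they use outside the copies of $K$. For one copy, let $I$ index the used arcs $v_i\to t_i$ and let $J$ index the used arcs $s_i\to v_i$. Then $|I|=|J|$, and summing over the arcs inside this copy gives the factor $\mathrm{per}\,K[I|J]$. Only the groups that use both or neither arc of every pair survive, each with factor $1$. So the permanent of the weighted adjacency matrix is $\mathrm{Cov}(\mathcal S)$. ∎

### 5.2 Tangent cones

The *extension complexity* $\mathrm{xc}(P)$ of a polyhedron $P$ is the least number of inequalities that describe a polyhedron with affine image $P$. It does not increase under affine maps or under intersection with a hyperplane.

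For a vertex $v$ of a polytope $P$, let $T_vP$ be the cone generated by $P-v$. Define
$$\lambda(P)=\max_v\ \mathrm{xc}(T_vP).$$
See [WW19] for background on these cones. We use two known results.

**5.3 Theorem** ([VE03])**.** *The perfect matching polytope $P$ of $K_{2m}$ satisfies $\lambda(P)\le m^{O(1)}$.*

**5.4 Theorem** ([KW15])**.** *The polytope $\mathrm{COR}(n)=\mathrm{conv}\{bb^{\mathsf T}\mid b\in\{0,1\}^n\}$ satisfies $\mathrm{xc}(\mathrm{COR}(n))\ge1.5^n$.*

**5.5 Lemma.** *If $Q$ is an affine image of a nonempty face of a polytope $P$, then $\lambda(Q)\le\lambda(P)$.*

*Proof.* Let $Q=\pi(F)$, where $F$ is the face of $P$ on which a linear functional $c$ is minimal. Every vertex $w$ of $Q$ is the image of a vertex $v$ of $F$, and $v$ is a vertex of $P$. We have $T_vF=T_vP\cap\ker c$, and the linear part of $\pi$ maps $T_vF$ onto $T_wQ$. Hence $\mathrm{xc}(T_wQ)\le\mathrm{xc}(T_vP)$. ∎

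Let $\mathrm{Newt}(f)$ be the convex hull of the exponent vectors of $f$. The following observation is from [Gro17]. If $f\ne0$ is a projection of $g$ over $\mathbb B$, then $\mathrm{Newt}(f)$ is a linear image of a face of $\mathrm{Newt}(g)$. The face is the one on which all variables that are replaced by $0$ have exponent $0$. The linear map sends each surviving exponent vector to its exponent vector after the substitution, and no terms cancel.

We apply this to the homogeneous polynomial
$$c_n=\bar z\prod_{i,j}\bar x_{ij}\ +\ z\sum_{b\in\{0,1\}^n}\prod_{i,j}x_{ij}^{\,b_ib_j}\,\bar x_{ij}^{\,1-b_ib_j},$$
where the barred symbols are separate variables. It is multilinear with coefficients $0$ and $1$, and its monomials can be recognized in polynomial time. By Proposition 3.1, $(c_n)\in\mathrm{VNP}_R$ for every $R$.

**5.6 Proposition.** *We have $\lambda(\mathrm{Newt}(c_n))\ge1.5^n$. Consequently, if $c_n$ is a projection of $\mathrm{haf}_m$ over $\mathbb B$, then $m\ge2^{\Omega(n)}$.*

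*Proof.* Forgetting the barred coordinates maps $\mathrm{Newt}(c_n)$ onto the pyramid
$$Q=\mathrm{conv}\big(\{0\}\cup(\{1\}\times\mathrm{COR}(n))\big).$$
The intersection of $T_0Q$ with the hyperplane $z=1$ is a copy of $\mathrm{COR}(n)$. So Lemma 5.5 and Theorem 5.4 give the first statement.

The Newton polytope of $\mathrm{haf}_m$ is the perfect matching polytope of $K_{2m}$. If $c_n$ is a projection of $\mathrm{haf}_m$, then Lemma 5.5 and Theorem 5.3 give $1.5^n\le m^{O(1)}$. ∎

### 5.3 The classification

The last ingredient is the separation announced in November 2026. See [Raz26, §1] for an account.

**5.7 Theorem** ([Cla26, OAI26])**.** *Over every field $k$ we have $\mathrm{VP}_k\ne\mathrm{VNP}_k$.*

*Proof of Theorem 5.1.* Statement 3 implies statement 1 by Propositions 3.1 and 5.2. Statement 1 implies statement 2 because the permanent is a projection of the hafnian.

Assume statement 2. If $R$ is not a ring, apply the homomorphism of Lemma 2.1. It shows that $(c_n)$ is a p-projection of the hafnian over $\mathbb B$, which contradicts Proposition 5.6. So $R$ is a ring.

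If $2$ is not invertible, it lies in a maximal ideal, and the quotient $k$ is a field of characteristic $2$. The Hamiltonian cycle family is a p-projection of the hafnian over $R$, hence also over $k$. Over $k$ the hafnian equals the Pfaffian, which lies in $\mathrm{VP}_k$ [MSV04]. By Theorem 4.1 we obtain $\mathrm{VNP}_k=\mathrm{VP}_k$, which contradicts Theorem 5.7. ∎

**5.8 Corollary.** *The least $m$ for which the $m$-th Kronecker powers of the monomials $x_1\cdots x_n$ form a $\mathrm{VNP}_R$-complete family is $2$ if $R$ is a ring in which $2$ is invertible, and $3$ otherwise.*

*Proof.* The polynomial $x_1+x_2$ is not a projection of a monomial. The rest follows from Theorems 4.1 and 5.1. ∎

## 6 Min-plus semirings

Let $\mathsf R=(\mathbb R\cup\{\infty\},\min,+)$ and $\mathsf R^+=(\mathbb R_{\ge0}\cup\{\infty\},\min,+)$. We continue to write the semiring operations as sum and product.

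In [KMS26], two polynomials over these semirings are identified if they define the same function. We call this the *functional convention*. If $f\ne0$ and $\xi$ is a real vector with entries in the semiring, then scaling $\xi$ by a real number $t\to\infty$ gives
$$\lim_{t\to\infty}\frac{f(t\xi)}{t}=\min_{a\in\mathrm{Newt}(f)}\langle a,\xi\rangle.\tag{6.1}$$
Hence over $\mathsf R$ the function determines $\mathrm{Newt}(f)$. Over either semiring it determines the sum of $\mathrm{Newt}(f)$ and the nonnegative orthant.

**6.2 Corollary.** *Over $\mathsf R$ and $\mathsf R^+$, with the functional convention, $(\mathrm{HC}_n)$ and $(\mathrm{per}^{(3)}_n)$ are VNP-complete, while the permanent and the hafnian are not.*

*Proof.* Suppose a circuit computes a polynomial $g'$ that defines the same function as a nonzero polynomial $g$ of degree at most $D$. At a generic finite point, exactly one monomial of $g$ and exactly one monomial of $g'$ attain the minimum. Both exponent vectors equal the gradient of the function, so this monomial of $g'$ has degree at most $D$.

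Thus deleting the terms of degree greater than $D$ from $g'$ does not change the function at generic points. By continuity it does not change it anywhere, including at points with infinite coordinates. The truncation has a circuit of size polynomial in $D$ and the original size. So every family in the functional version of VNP defines the same functions as a family from Definition 2.2, and Theorem 4.1 applies.

Now suppose that a projection $h$ of $\mathrm{haf}_m$ defines the same function as $c_n$. Since $c_n$ is homogeneous, (6.1) shows that $\mathrm{Newt}(c_n)$ is the face of $\mathrm{Newt}(h)$ on which the total degree is minimal. The homomorphism to $\mathbb B$ that sends only $\infty$ to $0$ preserves Newton polytopes. Hence $\mathrm{Newt}(h)$ is a linear image of a face of $\mathrm{Newt}(\mathrm{haf}_m)$. Two applications of Lemma 5.5 give $1.5^n\le m^{O(1)}$. So neither the hafnian nor the permanent is complete. ∎

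Over $\mathsf R^+$, every family in VNP is a hypercube sum of a product of affine linear forms in $x,y,\bar y$, that is, of a general branching program of width one [KMS26]. That paper asks whether the same holds over $\mathsf R$. It does not.

**6.3 Proposition.** *Over $\mathsf R$, no hypercube sum of a product of affine linear forms defines the same function as $x_1x_2+x_3x_4$.*

*Proof.* Such a sum has the form $f=\sum_b\prod_i(\ell_i(x)+\gamma_i(b))$, where the $\ell_i$ are homogeneous linear and do not depend on $b$. The semiring has no zero divisors and no cancellation. So if $f\ne0$, its homogeneous component of highest degree is a nonzero constant times the product of the nonzero $\ell_i$.

If $f$ defines the given function, then by (6.1) its monomials are exactly $x_1x_2$ and $x_3x_4$. Hence $f$ is a constant times a product of two linear forms. One of them contains $x_1$, and the other contains $x_3$ or $x_4$. Then $x_1x_3$ or $x_1x_4$ occurs in $f$, a contradiction. ∎

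## 7 Nonnegative polynomials

A *monotone projection* is a projection over $\mathbb R_{\ge0}$. By Theorem 4.1, the monotone p-projections of $(\mathrm{HC}_n)$ are exactly the families in $\mathrm{VNP}_{\mathbb R_{\ge0}}$. Grochow asks whether every family in $\mathrm{VNP}_{\mathbb R}$ with nonnegative coefficients is of this kind [Gro17, Open Question 5.5]. This is an algebraic counterpart of the question of which nonnegative GapP functions lie in #P, see [IP22].

**7.1 Theorem.** *Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, there are*

1. *a multilinear family in $\mathrm{VNP}_{\mathbb Z}$ with coefficients $0$ and $1$, and*
2. *a family with nonnegative coefficients and constant-depth formulas of polynomial size over $\mathbb Z$,*

*neither of which is a monotone p-projection of $(\mathrm{HC}_n)$.*

The inclusion $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ collapses the polynomial hierarchy to its third level [Yap83].

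*Proof.* Suppose $(f_n)$ is a monotone p-projection of $(\mathrm{HC}_n)$. No terms cancel, so a monomial occurs in $f_n$ if and only if some Hamiltonian cycle avoids the zero weights and its variable weights multiply to that monomial. With the pattern of zeros and variables as advice, this is a test in $\mathrm{NP/poly}$. It therefore suffices to find families for which this test decides non-3-colorability.

**Part 1.** For a graph $G$ on $[n]$, let $x^G=\prod_{e\in G}x_e$. Put
$$u_n=\sum_{G\text{ not 3-colorable}}x^G.$$
We show $(u_n)\in\mathrm{VNP}_{\mathbb Z}$ by the method of [TO92, Tar93].

Let $C(G)\subseteq\mathbb F_2^{2n}$ encode the proper 3-colorings of $G$, with two bits per vertex. By [VV86] there is a distribution on affine subspaces $H\subseteq\mathbb F_2^{2n}$ such that each nonempty set meets $H$ in exactly one point with probability $\Omega(1/n)$.

Take $t=O(n^3)$ independent samples and apply a union bound over all graphs. We obtain subspaces $H_1,\dots,H_t$ such that every 3-colorable $G$ has $|C(G)\cap H_i|=1$ for some $i$. Hence the coefficient of $x^G$ in $u_n$ equals
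$$\prod_{i=1}^t\big(1-|C(G)\cap H_i|\big).$$

Expand this product. For each $i$ we choose either a flag $0$ together with the zero vector, or a flag $1$ together with a point of $C(G)\cap H_i$. A Boolean circuit of polynomial size checks these choices. Give the bits of $G$ the weights $x_e$, the flags the weight $-1$, and all other bits the weight $1$. This writes $u_n$ as $\mathrm{Gen}(B,a)$, and Proposition 3.1 applies.

**Part 2.** By Proposition 3.1, $u_n=\mathrm{Cov}(\mathcal S)$ for a cover system of polynomial size whose weights are $\pm1$ or variables $x_e$. Introduce a variable $y_u$ for each $u\in U$, and put
$$p=\prod_{j=1}^m\Big(1+a_j\prod_{u\in S_j}y_u\Big).$$
The coefficient of $\prod_uy_u$ in $p$ is $u_n$. All individual degrees of $p$ are at most $m$, and all its coefficients have absolute value at most $2^m$.

With $\sigma(v)=1+v+\dots+v^m$, put
$$q=\prod_e\sigma(x_e)\cdot\sum_{u\in U}\big(\sigma(y_u)-y_u\big)\prod_{u'\ne u}\sigma(y_{u'}).$$
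The coefficients of $q$ are nonnegative integers. Its monomials are exactly those with individual degrees at most $m$ whose $y$-part differs from $\prod_uy_u$.

Therefore $p+2^mq$ has nonnegative coefficients, and it contains $x^G\prod_uy_u$ if and only if $G$ is not 3-colorable. The displayed expressions give it a formula of constant depth and polynomial size. ∎

**7.2 Remark.** We do not settle Grochow's question unconditionally, and for counterexamples of this kind some assumption is unavoidable at present. Let $f_n=\mathrm{Gen}(B_n,a_n)$ have nonnegative coefficients, where $B_n$ has polynomial size and the weights are $\pm1$ or variables. If $\#\mathrm P\subseteq\mathrm{FP/poly}$, then small Boolean circuits compute the coefficients of $f_n$.

Let a new circuit accept an exponent vector in unary, together with a binary integer $r\ge0$, if $r$ is less than the corresponding coefficient. This expresses $f_n$ in the form Gen with weights that are variables or $1$. By Theorem 4.1, $(f_n)$ is then a monotone p-projection of $(\mathrm{HC}_n)$. So an unconditional counterexample of this kind would prove $\#\mathrm P\not\subseteq\mathrm{FP/poly}$.
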